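\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{thm}{Theorem}
\newtheorem*{rem}{Remark}
\newtheorem{Define}{Definition}[section]
\newtheorem{Thm}[Define]{Theorem}
\newtheorem{Lem}[Define]{Lemma}
\newtheorem{Cor}[Define]{Corollary}
\newtheorem{Prop}[Define]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}

\title{Retractions and character varieties}
\author{Claude}
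\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an endomorphism of a free group of finite rank which acts injectively on its $\SL_2(\C)$ character variety is an automorphism. This answers a question of Gelander and Souto, previously settled in rank two. More generally, a homomorphism from a free or surface group has a left inverse as soon as the induced map of character varieties has a regular section. We also prove that, modulo sign, the word maps form a free factor in the group of all regular maps $\SL_2^n\to\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$. An endomorphism $\Phi$ of $F_n$ amounts to an $n$-tuple of words. For every algebraic group $G$, evaluating these words defines a regular map $\Phi^*$ from $\Hom(F_n,G)=G^n$ to itself. When $G$ is reductive, this map descends to the character variety
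\[
X(F_n,G)=\Hom(F_n,G)/\!\!/G.
\]
For any finitely generated group $\Lambda$ we write $X(\Lambda)$ for the reduced variety $\Hom(\Lambda,\SL_2(\C))/\!\!/\SL_2(\C)$. Its algebra of functions is generated by the traces $t_\gamma\colon[\rho]\mapsto\Tr\rho(\gamma)$.

If $\Phi$ is invertible then so is $\Phi^*$. Gelander and Souto asked whether the converse holds for the action on $X(F_n)$. The question is recorded by Cantat \cite{Ca}, who gave a positive answer for $n=2$. As far as we know, it has remained open for all $n\ge 3$. We answer it in every rank and for every reductive group.

\begin{Main}\label{A}
Let $G$ be a connected non-abelian reductive group over an algebraically closed field $k$, and let $\Phi$ be an endomorphism of $F_n$. Suppose that $\Phi^*$ is injective on $\Hom(F_n,G)$, or that $k=\C$ and $\Phi^*$ is injective on $X(F_n,G)$. Then $\Phi$ is an automorphism.
\end{Main}

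The difficulty is that the inverse of $\Phi^*$ is given by polynomials, with no apparent reason to be given by words. For closed surfaces one knows all the automorphisms of the character variety \cite{MS}, but such a list would be of little use here, since $X(F_2)=\C^3$. We show instead that polynomials can be traded for words in any system of equations. By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

\begin{Main}\label{B}
Let $\pi$ be a free group of finite rank $n\ge 2$ or a surface group, and let $\varphi\colon\pi\to\Lambda$ be a homomorphism to a finitely generated group. The map $\varphi^*\colon X(\Lambda)\to X(\pi)$ has a regular section if and only if $\varphi$ has a left inverse.
\end{Main}

For free groups there is a version which involves no conjugation invariance. The regular maps $\SL_2^n\to\SL_2$ over a field $k$ form a group under pointwise multiplication, namely $\SL_2(k[\SL_2^n])$.

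\begin{Main}\label{C}
Over any field $k$, sending a word to its word map identifies $F_n$ with a free factor of $\SL_2(k[\SL_2^n])/\{\pm1\}$.
\end{Main}

These statements should be compared with Merzlyakov's theorem \cite{Me}: if a system of equations can be solved in a non-abelian free group for all values of its parameters, then it can be solved by words in the parameters. Solvability in $\SL_2(\C)$ is not enough for this, as the equation $yxy^{-1}=x^{-1}$ shows, but by Theorem \ref{C} solvability by regular functions is. The theorem also characterizes the tuples of words which extend to a basis: their word map is a trivial fibration (Corollary \ref{wordmaps}). Other criteria of this kind are due to Birman \cite{Bi}, using Fox derivatives, and to Puder and Parzanchevski \cite{PP}, using all finite groups.

Our method comes from March\'e and Simon \cite{MS}. They consider valuations which are non-negative on the whole algebra of functions, and observe that this leaves very little room for stabilizers in the associated Bass--Serre tree. They apply this to the surface group itself, in order to recognize measured laminations among valuations. We apply it to an unknown \emph{larger} group whose traces are still regular functions. The trees then force this larger group to split, with $\pi$ as a free factor.

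For surfaces we use the valuations that \cite{MS} attaches to simple curves. For free groups we use the degree, which on the character algebra is one of the valuations attached to metric graphs by Manon \cite{Ma}. The use of a degree to split $\SL_2$ of a ring goes back to Nagao's theorem, see \cite[II.1]{Se}, and Krsti\'c and McCool \cite{KM} constructed free quotients of $\SL_2$ over polynomial rings. The quaternion algebra of a tautological representation is studied, in another context, in \cite{CRS}.

Section \ref{degree} deals with the tree of the degree valuation and proves Theorem \ref{C}. Section \ref{sections} turns to character varieties and proves Theorem \ref{B}; the surface case relies on the JSJ decomposition of CSA groups. In Section \ref{injective} we deduce Theorem \ref{A} and a consequence for finite groups.

\section{The degree valuation and its tree}\label{degree}

We keep the sign convention of \cite{MS}, in which a valuation behaves like a degree:
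\[
v(fg)=v(f)+v(g),\qquad v(f+g)\le\max(v(f),v(g)),\qquad v(0)=-\infty .
\]
Its valuation ring is thus $\Oo_v=\{v\le 0\}$.

We recall from \cite[II.1]{Se} the tree $\T$ of a field $L$ with a discrete valuation $v\colon L^*\to\Z$, residue field $\kappa$ and uniformizer $\varpi$. Its vertices are the homothety classes of $\Oo_v$-lattices in $L^2$, and we set $o=[\Oo_v^2]$. We use the following facts.
\begin{itemize}
\item[(i)] The group $\SL_2(L)$ acts on $\T$ and preserves the parity of the distance to $o$.
\item[(ii)] The stabilizer of $o$ is $\SL_2(\Oo_v)$. The edges at $o$ are indexed by $\PP^1(\kappa)$, on which this stabilizer acts through $\SL_2(\kappa)$.
\item[(iii)] If $m$ is the largest valuation of an entry of $g\in\SL_2(L)$, then $d(o,go)=2m$. When $m>0$, the first edge of $[o,go]$ corresponds to the image of the rank one matrix $\varpi^m g \bmod \varpi$.
\end{itemize}

Let $k$ be any field and let $A=k[\SL_2^n]$. This algebra is generated by the entries of the \emph{generic matrices}
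\[
X_i=\begin{pmatrix}a_i&b_i\\ c_i&d_i\end{pmatrix},\qquad a_id_i-b_ic_i=1,\qquad 1\le i\le n.
\]
The monomials divisible by no product $a_id_i$ form a linear basis of $A$. For $f\ne0$, let $v(f)$ be the largest degree of a basis monomial occurring in $f$.

\begin{Prop}[The degree is a valuation]\label{deg}
The function $v$ is a valuation on $A$. It takes values in $\N$ on non-zero elements, and vanishes only on $k^*$.
\end{Prop}

\begin{proof}
Rewriting $a_id_i$ as $b_ic_i+1$ does not raise the degree. Hence $v$ defines a filtration of $A$, whose graded algebra has the same generators, subject to the relations $\bar a_i\bar d_i=\bar b_i\bar c_i$. Map this graded algebra to a polynomial ring in $4n$ variables by
\begin{equation}\label{segre}
\begin{pmatrix}\bar a_i&\bar b_i\\ \bar c_i&\bar d_i\end{pmatrix}\longmapsto
\begin{pmatrix}\xi_i\eta_i&\xi_i\eta_i'\\ \xi_i'\eta_i&\xi_i'\eta_i'\end{pmatrix}.
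\end{equation}
Distinct basis monomials go to distinct monomials, so this map is injective. The graded algebra is therefore a domain, which means that $v$ is multiplicative. The other assertions are clear.
\end{proof}

Until the end of this section, $L$ is the fraction field of $A$ and $\T$ is the tree of $(L,v)$. The residue field $\kappa$ consists of the quotients of homogeneous elements of the same degree in the graded algebra. By (iii), the vertices $X_i^{\pm1}o$ lie at distance $2$ from $o$. Let $e_i$ be the first edge of $[o,X_io]$ and $e_i'$ the first edge of $[o,X_i^{-1}o]$. Thus $[o,X_io]$ is the union of $e_i$ and $X_ie_i'$.

\begin{Lem}[Generic directions]\label{directions}
Suppose that $g\in\SL_2(k)$ sends one of the $2n$ edges $e_1,e_1',\dots,e_n,e_n'$ to one of them. Then $g=\pm1$. Moreover these $2n$ edges are distinct.
\end{Lem}

\begin{proof}
By (iii) and \eqref{segre}, the edges $e_i$ and $e_i'$ correspond to the points $\xi_i/\xi_i'$ and $-\eta_i'/\eta_i$ of $\PP^1(\kappa)$. These $2n$ elements of $\kappa$ are algebraically independent over $k$. If $p$ is one of them, then $g\cdot p$ lies in $k(p)$, so it cannot be any of the others. Finally a matrix in $\SL_2(k)$ which fixes a transcendental point is scalar.
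\end{proof}

\begin{Prop}[Free factor criterion]\label{criterion}
Let $\Gamma$ be a subgroup of $\SL_2(L)$ containing $-1$ and $X_1,\dots,X_n$. Suppose that the stabilizer of $o$ in $\Gamma$ is contained in $\SL_2(k)$. Then $x_i\mapsto X_i$ identifies $F_n$ with a free factor of $\bar\Gamma=\Gamma/\{\pm1\}$.
\end{Prop}

\begin{proof}
An element of $\Gamma$ which sends an edge at $o$ to an edge at $o$ must fix $o$, by (i), so it lies in $\SL_2(k)$. By Lemma \ref{directions}, the $2n$ edges $e_i,e_i'$ lie in distinct $\bar\Gamma$-orbits and have trivial stabilizers in $\bar\Gamma$.

Collapse every edge of $\T$ which does not belong to $\bar\Gamma e_1\cup\dots\cup\bar\Gamma e_n$. We obtain a tree $T$ on which $\bar\Gamma$ acts without inversion, with $n$ orbits of edges and trivial edge stabilizers. Let $\bar o$ be the image of $o$. Since $X_ie_i'$ has been collapsed, the edge $e_i$ joins $\bar o$ to $X_i\bar o$ in $T$. Hence $T/\bar\Gamma$ is a rose with $n$ petals, and the $X_i$ may be taken as stable letters. The structure theorem of Bass--Serre theory \cite[I.5.4]{Se} gives $\bar\Gamma=\Stab(\bar o)*F_n$.
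\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An element of $\SL_2(A)$ which fixes $o$ has entries of valuation at most $0$. They are constant by Proposition \ref{deg}, so Proposition \ref{criterion} applies to $\Gamma=\SL_2(A)$.
\end{proof}

\begin{Cor}[Regular solutions give word solutions]\label{equations}
Let $W_j(x,y)$ be a family of words in $x_1,\dots,x_n,y_1,\dots,y_m$. Suppose that there are regular maps $u_1,\dots,u_m\colon\SL_2^n\to\SL_2$, defined over some field, with $W_j(X,u(X))=1$ for all $j$. Then the system $W_j(x,y)=1$ has a solution $y\in F_n^m$.
\end{Cor}

\begin{proof}
Theorem \ref{C} provides a homomorphism $r\colon\SL_2(A)\to F_n$ with $r(X_i)=x_i$. Take $y_l=r(u_l)$.
\end{proof}

\begin{Cor}[Bases and trivial fibrations]\label{wordmaps}
Let $k$ be algebraically closed and $w_1,\dots,w_m\in F_n$. These words are part of a basis of $F_n$ if and only if the word map $w\colon\SL_2^n\to\SL_2^m$ is a trivial fibration, that is, the first component of an isomorphism $\SL_2^n\simeq\SL_2^m\times Y$ for some variety $Y$.
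\end{Cor}

\begin{proof}
If the words extend to a basis, the remaining basis elements provide the trivialization. Conversely, a trivialization forces $Y$ to be irreducible, and gives an inclusion $k[\SL_2^n]\subset k'[\SL_2^m]$ with $k'=k(Y)$. By Theorem \ref{C} we get an embedding of $F_n$ in $\SL_2(k'[\SL_2^m])/\{\pm1\}$, and it sends $w_1,\dots,w_m$ to the $m$ generic matrices. Apply Proposition \ref{criterion}, over the field $k'$, to the preimage of $F_n$ in $\SL_2(k'[\SL_2^m])$. It shows that the $w_i$ freely generate a free factor of $F_n$.
\end{proof}

\begin{rem}
Theorem \ref{C} fails for $\SL_d$ when $d\ge3$ and $n\ge 2$. Indeed the elementary subgroup of $\SL_d(\C[\SL_d^n])$ is perfect and normal, and the quotient by it is nilpotent by a theorem of Bak \cite{Ba}. So this group has no non-abelian free quotient.
\end{rem}

\section{Sections and integral groups}\label{sections}

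In this section $k=\C$, and $\pi$ is a free group of finite rank at least two or a surface group. The variety $X(\pi)$ is irreducible, and the open subset $X^{\mathrm{irr}}(\pi)$ of irreducible characters is smooth; for surfaces see \cite{Go,RBC}. We denote by $K$ the function field of $X(\pi)$.

Let $\Omega$ be an algebraically closed field containing $K$. The quotient map $\Hom(\pi,\SL_2)\to X(\pi)$ is surjective on $\Omega$-points. Hence there is a \emph{tautological representation} $\tau\colon\pi\to\SL_2(\Omega)$ with $\Tr\tau(\gamma)=t_\gamma$. It is irreducible, hence determined up to conjugacy by its character. The $K$-span of $\tau(\pi)$ is a quaternion algebra $D$ over $K$.

For $\gamma\ne1$ the function $t_\gamma$ is not constant: it equals $2$ at the trivial representation and has modulus greater than $2$ at a convex cocompact Fuchsian one. So $\tau$ is injective modulo $\pm1$, and we identify $\pi$ with its image.

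\begin{Lem}[No constant traces]\label{division}
The algebra $D$ is a division algebra. In particular, the only elements of $D\cap\SL_2(\Omega)$ with trace in $\C$ are $\pm1$.
\end{Lem}

\begin{proof}
Suppose first that $\pi$ is free on $a,b$, so that $K=\C(x,y,z)$ with $x=t_a$, $y=t_b$, $z=t_{ab}$. The elements $2a-x$ and $ab-ba$ of $D$ anticommute. Their squares are $x^2-4$ and the irreducible polynomial
\[
\Delta=t_{[a,b]}-2=x^2+y^2+z^2-xyz-4 .
\]
If $D$ were split we could write $\Delta=P^2-(x^2-4)Q^2$ with $P,Q\in K$. Comparing orders of vanishing along $\{\Delta=0\}$, we would find that $x^2-4$ is a square in the function field of this surface. The surface is parametrized by
\[
x=\lambda+\lambda^{-1},\qquad y=\mu+\mu^{-1},\qquad z=\lambda\mu+(\lambda\mu)^{-1},
\]
so its rational functions are invariant under $(\lambda,\mu)\mapsto(\lambda^{-1},\mu^{-1})$. The square roots $\pm(\lambda-\lambda^{-1})$ of $x^2-4$ are not. Hence $D$ is not split.

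In general, the irreducible representations form a $\PGL_2$-torsor over $X^{\mathrm{irr}}(\pi)$. This torsor defines an Azumaya algebra with generic fiber $D$. A surjection $\pi\to F_2$ induces a map $X^{\mathrm{irr}}(F_2)\to X^{\mathrm{irr}}(\pi)$, under which this algebra pulls back to the one attached to $F_2$. Its Brauer class is therefore non-zero. As $X^{\mathrm{irr}}(\pi)$ is smooth, its Brauer group injects into $\Br(K)$, so $D$ is not split.

Finally, an element $\gamma$ of determinant one and constant trace satisfies $(\gamma-\zeta)(\gamma-\zeta^{-1})=0$ for some $\zeta\in\C^*$. In a division algebra this forces $\gamma$ to be scalar.
\end{proof}

\begin{Define}[Integral groups]
A subgroup $\Gamma$ of $D\cap\SL_2(\Omega)$ is \emph{integral} if it contains $-1$ and $\pi$, and if the traces of all its elements belong to $\C[X(\pi)]$. We write $\bar\Gamma=\Gamma/\{\pm1\}$.
\end{Define}

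\begin{Lem}[Sections give integral groups]\label{sectionlemma}
Let $\varphi\colon\pi\to\Lambda$ be a homomorphism to a finitely generated group, and suppose that $\varphi^*$ has a regular section $\sigma$. Then there is a representation $\rho\colon\Lambda\to\SL_2(\Omega)$ such that $\rho\circ\varphi=\tau$ and $\pm\rho(\Lambda)$ is integral.
\end{Lem}

\begin{proof}
The image under $\sigma$ of the generic point of $X(\pi)$ is an $\Omega$-point of $X(\Lambda)$. It is the character of a representation $\rho$, and $\Tr\rho(\lambda)=\sigma^*t_\lambda$ lies in $\C[X(\pi)]$ for all $\lambda\in\Lambda$. Since $\sigma$ is a section, $\rho\circ\varphi$ has the same character as $\tau$. After a conjugation we may assume that $\rho\circ\varphi=\tau$.

Choose $\gamma_1,\dots,\gamma_4\in\pi$ forming a basis of $M_2(\Omega)$, and write $\rho(\lambda)=\sum_j s_j\gamma_j$. The coefficients solve the linear system
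\[
\sum_j s_j\Tr(\gamma_j\gamma_l)=\Tr\rho(\lambda\varphi(\gamma_l)),\qquad 1\le l\le 4.
\]
It has coefficients in $K$, and it is invertible because the trace form is non-degenerate. Hence $s_j\in K$ and $\rho(\lambda)\in D$.
\end{proof}

\begin{Thm}[Integral groups split]\label{split}
If $\Gamma$ is a finitely generated integral group, then $\pi$ is a free factor of $\bar\Gamma$.
\end{Thm}

\begin{proof}[Proof when $\pi$ is free]
Take for $\Omega$ an algebraic closure of the field $L$ of Section \ref{degree}, and set $\tau(x_i)=X_i$. Then $\C[X(\pi)]\subset A$ and $\Gamma\subset D\subset M_2(L)$. If $\gamma\in\Gamma$ fixes $o$, its trace is an element of $A$ of valuation at most $0$. So this trace is constant, and $\gamma=\pm1$ by Lemma \ref{division}. We conclude with Proposition \ref{criterion}.
\end{proof}

From now on $\pi=\pi_1(\Sigma)$ is a surface group of genus $g$. The degree is replaced by the following family of valuations. The basis theorem is from \cite{PS}, and the valuations are from \cite{MS}.

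\begin{thm}[Valuations of simple curves]
The products of traces $t_\mu$ over the isotopy classes of multicurves $\mu$ form a linear basis of $\C[X(\pi)]$, with $t_\emptyset=1$. For every essential simple closed curve $\delta$, the formula
\[
v_\delta\Big(\sum m_\mu t_\mu\Big)=\max\{i(\delta,\mu)\mid m_\mu\ne0\}
\]
defines a valuation on $\C[X(\pi)]$, where $i$ is the geometric intersection number.
\end{thm}

Each $v_\delta$ takes values in $\N$ on non-zero functions. Every non-empty multicurve meets some simple curve essentially. Hence a function $f$ with $v_\delta(f)\le0$ for all $\delta$ is constant.

Fix a quadratic extension $\hat K$ of $K$ which splits $D$, so that integral groups become subgroups of $\SL_2(\hat K)$. For each $\delta$, extend $v_\delta$ to a discrete valuation on $\hat K$ and let $\T_\delta$ be the corresponding tree. The first half of the next proof is the commutator argument of \cite{MS}.

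\begin{Lem}[Abelian splittings]\label{abelian}
Let $\Gamma$ be an integral group. The edge stabilizers of $\bar\Gamma$ in each tree $\T_\delta$ are abelian. A non-trivial element of $\bar\Gamma$ cannot fix a vertex in every $\T_\delta$.
\end{Lem}

\begin{proof}
Suppose that $\alpha,\beta\in\Gamma$ fix an edge of $\T_\delta$. In a suitable basis they have entries in the valuation ring and are upper triangular modulo its maximal ideal. Their commutator is unipotent modulo this ideal, so $v_\delta(\Tr[\alpha,\beta]-2)<0$. But $\Tr[\alpha,\beta]-2$ lies in $\C[X(\pi)]$, where only $0$ has negative valuation. So $\Tr[\alpha,\beta]=2$, and $[\alpha,\beta]=1$ by Lemma \ref{division}.

If $\gamma\in\Gamma$ fixes a vertex in every $\T_\delta$, then $v_\delta(\Tr\gamma)\le0$ for all $\delta$. Its trace is thus constant, and $\gamma=\pm1$.
\end{proof}

Recall that a group is \emph{CSA} if its maximal abelian subgroups are malnormal.

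\begin{Lem}[Integral groups are CSA]\label{csa}
If $\Gamma$ is integral, then $\bar\Gamma$ is torsion-free and CSA.
\end{Lem}

\begin{proof}
An element of finite order has constant trace, so $\bar\Gamma$ is torsion-free by Lemma \ref{division}. By the same lemma, no element of $\Gamma$ has trace $0$.

Let $\gamma\in\Gamma$ be different from $\pm1$. Its centralizer in $D$ is the quadratic field $E=K(\gamma)$. Since $\Tr\gamma\ne0$, it is not conjugate to $-\gamma$. Its centralizer in $\bar\Gamma$ is therefore the abelian group $M=(\Gamma\cap E)/\{\pm1\}$, and every maximal abelian subgroup of $\bar\Gamma$ has this form.

If $\eta\in\Gamma$ conjugates a non-trivial element of $M$ into $M$, then $\eta$ normalizes $E$. If it acted non-trivially on $E$, it would anticommute with a non-zero element of $E$ of trace $0$. It would then be conjugate to $-\eta$ and have trace $0$. So $\eta$ centralizes $E$ and its class lies in $M$.
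\end{proof}

We shall use the following part of the JSJ theory of Sela, in the form proved by Guirardel and Levitt \cite[Theorem 9.5]{GL}. An \emph{abelian tree} for a group $H$ is a simplicial tree on which $H$ acts without inversion and with abelian edge stabilizers. A subgroup of $H$ is \emph{universally elliptic} if it fixes a vertex in every abelian tree.

\begin{thm}[Abelian JSJ decomposition]
Let $H$ be a finitely generated, torsion-free, freely indecomposable CSA group. There is a minimal abelian tree for $H$ whose edge stabilizers are universally elliptic, and in which every non-abelian vertex stabilizer is either universally elliptic or the fundamental group of a compact surface.
\end{thm}

\begin{proof}[Proof of Theorem \ref{split} when $\pi$ is a surface group]
Consider a Grushko decomposition of $\bar\Gamma$. The group $\pi$ is freely indecomposable and not cyclic. By the Kurosh theorem it lies in a freely indecomposable free factor $H$ of $\bar\Gamma$. The preimage of $H$ in $\Gamma$ is again a finitely generated integral group. We must show that $H=\pi$.

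By Lemma \ref{csa} the JSJ theorem applies to $H$. By Lemma \ref{abelian}, the $\T_\delta$ are abelian trees for $H$, and the only universally elliptic subgroup of $H$ is the trivial one. So the JSJ tree has trivial edge stabilizers. Since it is minimal and $H$ is freely indecomposable and non-abelian, it is a point. The vertex stabilizer $H$ is not universally elliptic, hence $H=\pi_1(\Sigma_0)$ for a compact surface $\Sigma_0$, possibly non-orientable. As $H$ is not free, $\Sigma_0$ is closed. As $\pi$ is not free either, it has finite index $m$ in $H$.

It remains to count dimensions. Let $H$ act by conjugation on $V=\mathfrak{sl}_2(\hat K)$. We have $H^0(\pi,V)=0$ because $\tau$ is irreducible, and $H^2(\pi,V)=0$ by Poincar\'e duality. In characteristic zero, restriction to a subgroup of finite index is injective in cohomology. So $H^0(H,V)=H^2(H,V)=0$, and
\[
\dim_{\hat K}H^1(H,V)=-3\chi(\Sigma_0)=\frac{6g-6}{m}.
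\]

On the other hand, each derivation $\partial$ of $\hat K$ over $\C$ defines a cocycle $\gamma\mapsto(\partial\gamma)\gamma^{-1}$ on $H$ with values in $V$, which depends $\hat K$-linearly on $\partial$. Suppose that it is a coboundary. Then there is $B\in V$ with $\partial\gamma=B\gamma-\gamma B$ for all $\gamma$, so $\partial t_\gamma=0$ for all $\gamma\in\pi$. These traces generate $K$, and $\hat K$ is algebraic over $K$, so $\partial=0$. The derivations form a space of dimension $\dim X(\pi)=6g-6$. Hence $6g-6\le(6g-6)/m$, and $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $r$ is a left inverse of $\varphi$, then $r^*$ is a regular section of $\varphi^*$. Conversely, given a regular section, let $\rho$ be as in Lemma \ref{sectionlemma} and set $\Gamma=\pm\rho(\Lambda)$. By Theorem \ref{split} there is a retraction $\bar\Gamma\to\pi$. Its composition with $\Lambda\to\bar\Gamma$ is a left inverse of $\varphi$.
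\end{proof}

\begin{Cor}[Proper overgroups are detected]
Let $\Lambda$ be a finitely generated subgroup of $\SL_2(\C)$, and let $\pi\subset\Lambda$ be a non-abelian free group of finite rank or a surface group. If the restriction $X(\Lambda)\to X(\pi)$ is an isomorphism, then $\pi=\Lambda$.
\end{Cor}

\begin{proof}
Theorem \ref{B} gives a retraction $r\colon\Lambda\to\pi$. The map $r^*$ is a section of an isomorphism, so it is surjective. Thus the inclusion $\Lambda\subset\SL_2(\C)$ has the same character as some representation factoring through $r$. The inclusion is irreducible, since $\Lambda$ is not solvable, so the two representations are conjugate. Hence $r$ is injective.
\end{proof}

\section{Injective endomorphisms}\label{injective}

We combine two classical results. By Zariski's main theorem, a birational morphism with finite fibers to a normal variety is an open immersion. By the Ax--Grothendieck theorem \cite{Ax}, an injective endomorphism of a variety over an algebraically closed field is surjective. Together they show that \emph{a birational endomorphism with finite fibers of a normal variety is an automorphism}.

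Let $G$ and $\Phi$ be as in Theorem \ref{A}. A root of $G$ provides a homomorphism $\iota\colon\SL_2\to G$ whose kernel on $k$-points is contained in $\{\pm1\}$.

\begin{Lem}[Representation varieties]\label{rep}
If $\Phi^*$ is injective on $\Hom(F_n,G)$, then it is an automorphism of the variety $\SL_2^n$.
\end{Lem}

\begin{proof}
Suppose that $\rho,\rho'\colon F_n\to\SL_2(k)$ satisfy $\rho\circ\Phi=\rho'\circ\Phi$. Then $\iota\circ\rho=\iota\circ\rho'$, so $\rho'=\epsilon\rho$ for a character $\epsilon\colon F_n\to\{\pm1\}$ with $\epsilon\circ\Phi=1$. The subgroup $\{\pm1\}$ of $k^*$ embeds in a maximal torus of $G$, so the hypothesis gives $\epsilon=1$. Thus $\Phi^*$ is injective on $\SL_2(k)^n$.

Let $M$ be the matrix of exponent sums of the words $\Phi(x_i)$. On $n$-tuples of upper triangular unipotent matrices, $\Phi^*$ is the linear map $M\colon k^n\to k^n$. So $M$ is invertible over $k$. The differential of $\Phi^*$ at the trivial representation is $M\otimes\mathrm{id}$, hence $\Phi^*$ is dominant and separable. Being injective, it is birational, and therefore an automorphism.
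\end{proof}

\begin{Lem}[Character varieties]\label{char}
If $k=\C$ and $\Phi^*$ is injective on $X(F_n,G)$, then it is an automorphism of $X(F_n)$.
\end{Lem}

\begin{proof}
The map $\iota_*\colon X(F_n)\to X(F_n,G)$ has finite fibers. Indeed, the trace of $\iota(g)$ in a faithful representation of $G$ is a non-constant polynomial in $\Tr g$, and finitely many functions $t_\gamma$ generate $\C[X(F_n)]$.

Let $Z$ be the closure of the image of $\iota_*$. Denote by $f$ and $f_Z$ the maps induced by $\Phi$ on $X(F_n)$ and $Z$, so that $\iota_*\circ f=f_Z\circ\iota_*$. The map $f_Z$ is injective, hence birational. Each fiber of $f$ is contained in a fiber of $\iota_*$, so $f$ has finite fibers and is dominant. Comparing degrees in the same relation gives $\deg f=1$. Since $X(F_n)$ is normal, $f$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It is enough to find an endomorphism $\Psi$ with $\Psi\circ\Phi=\mathrm{id}$. Such a $\Psi$ is surjective, hence invertible because $F_n$ is Hopfian.

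Write $w_i=\Phi(x_i)$. Under the first hypothesis, Lemma \ref{rep} shows that the system $w_i(y_1,\dots,y_n)=x_i$ has a regular solution in $\SL_2$. By Corollary \ref{equations} it has a solution $y\in F_n^n$, and we set $\Psi(x_j)=y_j$.

Under the second hypothesis, Lemma \ref{char} shows that $\Phi^*$ is an automorphism of $X(F_n)$. If $n\ge2$, its inverse is a regular section and Theorem \ref{B} provides $\Psi$. If $n=1$ and $\Phi(x_1)=x_1^m$, then $\Phi^*$ is a polynomial of degree $|m|$ on the affine line, so $m=\pm1$.
\end{proof}

\begin{Cor}[Detection by finite groups of rank one]
Let $\Phi$ be an endomorphism of $F_n$ which is not an automorphism. For every prime $p$ there is a power $q$ of $p$ such that $\Phi^*$ does not permute $\SL_2(\F_q)^n$. There are also infinitely many primes $p$ such that $\Phi^*$ does not permute $\SL_2(\F_p)^n$.
\end{Cor}

\begin{proof}
By Theorem \ref{A}, over any algebraically closed field there are two distinct points of $\SL_2^n$ with the same image. For $k=\overline{\F}_p$ they are defined over a finite field. For $k=\overline{\Q}$ they are defined over a number field. We then reduce them modulo a prime ideal above any large prime which splits completely in that field.
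\end{proof}

\begin{rem}
The second half of Theorem \ref{A} does not extend as stated to characteristic $p$: the endomorphism $x_1\mapsto x_1^p$ of $F_1$ acts bijectively on the trace line. Our argument also uses in an essential way that the inverse of $\Phi^*$ is regular everywhere. We do not know whether it suffices to assume that $\Phi^*$ is birational, or that it is \'etale.
\end{rem}

\end{document}
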